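\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Periodic orbits of symplectic isotopies]{Periodic orbits forced by a non-contractible or non-fixed orbit of a symplectic isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\begin{abstract}
We prove that non-contractible orbits force infinitely many periodic orbits for symplectic isotopies, not necessarily Hamiltonian, of closed symplectically aspherical manifolds, provided that the orbits of the given period and homotopy class are non-degenerate.
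If the fundamental group is torsion-free hyperbolic, the flux is arbitrary and may vanish on the orbit.
For virtual $\mathrm{R}$-groups the same holds under a rationality condition.
For every fundamental group, and flux of rank at most one, a contractible periodic orbit that is not a fixed point also forces infinitely many periodic orbits.
The proofs use no continuation map between different iterates.
They combine loop rotation, the equivariant pair-of-pants product and a reversal of Conley--Zehnder indices along the powers of suitable primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a connected closed symplectic manifold and $\{\psi_t\}_{t\in[0,1]}$ a symplectic isotopy with $\psi_0=\mathrm{id}$.
We put $\psi=\psi_1$ and extend the isotopy by $\psi_{t+1}=\psi_t\circ\psi$.
This paper is about the question of which periodic orbits of $\psi$ force infinitely many others.

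Hofer and Zehnder \cite{HZ} conjectured that a Hamiltonian diffeomorphism with more fixed points than necessary has infinitely many periodic points.
Shelukhin \cite{Sh} proved a homological version on monotone manifolds with semisimple quantum homology.
G\"urel \cite{Gu} observed that non-contractible orbits are never necessary and should therefore have the same effect.
Her theorem, as refined by Ginzburg and G\"urel, implies the following.

\begin{theorem}[{\cite[Theorem 1.1]{Gu}, \cite[Theorem 2.4]{GG16}}]\label{theorem:Gu}
Suppose that $\omega$ is atoroidal and $\pi_1(M)$ is torsion-free hyperbolic.
A Hamiltonian diffeomorphism with a non-degenerate non-contractible one-periodic orbit has infinitely many simple non-contractible periodic orbits.
\end{theorem}

Orita \cite{Or} treated aspherical forms with rational toroidal periods, when $\pi_1(M)$ is virtually abelian or an $\mathrm{R}$-group and the orbit is non-torsion in $H_1(M;\Z)$.
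Sugimoto \cite{Su} brought in $\Z/p$-equivariant Floer theory.
The most general published form is due to Bai, Shelukhin, Wilkins and Xu.

\begin{theorem}[\cite{BSWX}]\label{theorem:BSWX}
On any closed symplectic manifold, a Hamiltonian diffeomorphism has infinitely many periodic points if it has an isolated one-periodic orbit with non-zero local Floer cohomology and non-torsion homology class.
\end{theorem}

These theorems concern Hamiltonian maps, and their proofs compare two different iterates by a continuation map.
When the flux is non-zero, different iterates of $\psi$ are in general not Hamiltonian isotopic, and this comparison is lost.
Much less is known in that case.
Bator\'eo \cite{Ba} obtained infinitely many periodic orbits from a \emph{hyperbolic} non-contractible orbit, for a special class of manifolds and under a condition on the flux.
Atallah, Bator\'eo and Ferreira \cite{ABF} study a non-Hamiltonian version of the Conley conjecture.
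In dimension two, Le Calvez \cite{LC} describes the conservative maps with finitely many periodic points.

We prove forcing theorems for symplectic isotopies of symplectically aspherical manifolds of any dimension, with no hyperbolicity assumption on the orbits.
In particular, on such manifolds Theorem \ref{theorem:Gu} extends to \emph{every} flux class, once all one-periodic orbits in the given homotopy class are non-degenerate.

We do not settle the full conjecture for symplectic isotopies.
The method does not reach degenerate orbits or non-discrete groups of periods.
It also says nothing when the only excess consists of contractible fixed points.

\section{Main results}\label{section:results}

From now on $(M,\omega)$ is \emph{symplectically aspherical}: both $[\omega]$ and $c_1(M)$ vanish on $\pi_2(M)$.
Let $\Flux\in H^1(M;\R)$ be the flux of $\{\psi_t\}_{t\in[0,1]}$.
For $q\in\mathbb{N}$ and $\alpha\in[S^1,M]$, let $\mathcal{P}_q(\alpha)$ be the set of $q$-periodic orbits $t\mapsto\psi_t(x)$, $t\in\R/q\Z$, in the class $\alpha$.
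Such an orbit is \emph{non-degenerate} if $1$ is not an eigenvalue of $(d\psi^q)_x$.
The \emph{group of periods} is
\[
\Per_q(\alpha)=\left\{\,q\langle\Flux,[v(\cdot,0)]\rangle-\int v^*\omega\ \middle|\ v\colon S^1\times\R/q\Z\to M,\ v(0,\cdot)\in\alpha\,\right\}\subset\R .
\]
For a Hamiltonian isotopy, discreteness of this group is the $\alpha$-toroidal rationality of \cite{Or}.

\subsection{Results}

The first theorem has no hypothesis on the flux or on the periods.

\begin{theorem}\label{theorem:main1}
Assume that $\pi_1(M)$ is word-hyperbolic and $\alpha$ has infinite order.
Suppose that $\mathcal{P}_q(\alpha)$ is non-empty and consists of non-degenerate orbits.
Then there are an integer $N$ and a set of primes of positive lower density with the following property.
For each $p$ in this set there are $j\in\{1,\dots,N\}$ and an orbit in $\mathcal{P}_{qp^j}(\alpha^{p^j})$ that is not an iterate of a $q$-periodic orbit.
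In particular, $\psi$ has infinitely many simple non-contractible periodic orbits.
\end{theorem}

A group is an \emph{$\mathrm{R}$-group} if $h^k=g^k$ with $k\geq1$ implies $h=g$.
The next theorem covers both classes of groups considered in \cite{Or}, and $\alpha$ may be null-homologous.

\begin{theorem}\label{theorem:main2}
Assume that $\pi_1(M)$ contains an $\mathrm{R}$-group of finite index, $\alpha\neq1$ and $\Per_q(\alpha)$ is discrete.
If $\mathcal{P}_q(\alpha)$ is non-empty and consists of non-degenerate orbits, then the conclusions of Theorem \ref{theorem:main1} hold.
\end{theorem}

For contractible orbits no condition on the fundamental group is needed.

\begin{theorem}\label{theorem:main3}
Assume that $\Flux$ is a real multiple of a rational class.
Suppose that all contractible $q$-periodic orbits are non-degenerate and that one of them starts at a point not fixed by $\psi$.
Then there are an integer $N$ and a set of primes of positive lower density such that, for each $p$ in this set and some $j\in\{1,\dots,N\}$, there is a contractible $qp^j$-periodic orbit that is not an iterate of a $q$-periodic orbit.
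In particular, $\psi$ has infinitely many periodic points.
\end{theorem}

Recall that $\psi$ is \emph{strongly non-degenerate} if all its iterates are non-degenerate.
The three theorems give the following partial analogue of the two-dimensional picture in \cite{LC}.

\begin{corollary}\label{corollary:main}
Let $\psi$ be strongly non-degenerate with finitely many periodic points.
\begin{enumerate}
\item If $\pi_1(M)$ is torsion-free hyperbolic, then every periodic orbit is contractible.
\item If $\pi_1(M)$ is virtually an $\mathrm{R}$-group and both $[\omega]$ and $\Flux$ are rational, then every periodic point is a fixed point with contractible orbit.
\end{enumerate}
\end{corollary}

The proofs follow the length of the shortest arrow of a Floer complex, divided by the order of iteration, along the iterates $1,p,p^2,\dots$.
As long as no new orbits appear, this quantity behaves as follows.
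\begin{enumerate}
\item It is bounded above, because loop rotation moves some generator and is chain homotopic to the identity.
\item It cannot decrease, and it stays constant only if one and the same arrow survives.
\item For suitable $p$ no arrow survives, because iteration reverses the fluctuation of the indices around the mean indices.
\end{enumerate}
Since it takes values in a discrete set, new orbits must appear.

The loop rotation operator in (1) was used for other purposes by Polterovich and Shelukhin \cite{PS}.
Step (2) is a version of the shortest-arrow theorem of \c{C}ineli, Ginzburg and G\"urel \cite{CGG}, which is itself a variant of Shelukhin's Smith inequality \cite{Sh}.
The index symmetry in (3) is the one behind the index recurrence theorem \cite{GG20}.
The use of unique roots to control the action spectrum under iteration comes from \cite{Or}.

\subsection{Examples}

Theorem \ref{theorem:main1} applies to every symplectic isotopy of a closed K\"ahler manifold of negative sectional curvature, for instance a compact ball quotient.
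The case $\langle\Flux,[\alpha]\rangle=0$ is included.

Theorem \ref{theorem:main2} applies to nilmanifolds, such as the Kodaira--Thurston manifold, and to products of surfaces of positive genus, whenever $[\omega]$ and $\Flux$ are rational.
Less is often enough.
On a product of two hyperbolic surfaces, take $\alpha=(\alpha_1,\alpha_2)$ with both components non-trivial.
The tori in the definition of $\Per_q(\alpha)$ then have zero area.
So it suffices that $\langle\Flux,[\alpha_1]\rangle$ and $\langle\Flux,[\alpha_2]\rangle$ be linearly dependent over $\mathbb{Q}$.

Contractible fixed points alone force nothing.
On a surface of genus $g\geq2$, take a harmonic one-form with simple zeros whose foliation has no closed leaf.
The only periodic points of the time-one map of its symplectic flow are the $2g-2$ zeros.

\section{Preliminaries}

In this section we fix notation and describe the Floer-theoretic constructions that we use.

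\subsection{Conventions and notation}\label{subsection:conventions}

Choose a closed one-form $\eta$ representing $\Flux$.
An isotopy with zero flux is homotopic, with fixed endpoints, to a Hamiltonian one \cite[Chapter 10]{MS}.
After a homotopy with fixed endpoints we may therefore assume that $\psi_t$ is generated by the vector field $Y_t$ with
\[
\iota_{Y_t}\omega=-(\eta+dG_t),\qquad G_t\in C^\infty(M),\quad G_{t+1}=G_t .
\]
This changes neither $\psi$ nor the homotopy classes of its periodic orbits.

Let $\widetilde M$ be the universal cover, with deck group $\pi=\pi_1(M)$.
Let $\tilde\psi_t$ be the lift of the isotopy that starts at the identity, and put $\tilde\psi=\tilde\psi_1$.
These maps commute with $\pi$.
Fix $q$, $\alpha$ and an element $g\in\pi$ representing $\alpha$, and let $\Gamma$ be the centralizer of $g$.
For $k\in\mathbb{N}$ put
\[
\Omega_k=\{\,z\colon\R\to\widetilde M\mid z(t+kq)=g^kz(t)\,\},\qquad F=g^{-1}\tilde\psi^q,\qquad X_k=\Fix(F^k).
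\]
We identify $x\in X_k$ with the trajectory $t\mapsto\tilde\psi_t(x)$ in $\Omega_k$, and we write $X=X_1$.
Then $\Omega_1\subset\Omega_k$, $X\subset X_k$ and $X/\Gamma=\mathcal{P}_q(\alpha)$.

We always assume that $\mathcal{P}_q(\alpha)$ consists of non-degenerate orbits.
Hence $X/\Gamma$ is finite.

The space $\Omega_k$ is connected, and its fundamental group is a quotient of $\pi_2(M)$.
The closed one-form
\[
\xi\mapsto\int_0^{kq}\omega(\dot z-Y_t(z),\xi)\,dt
\]
on $\Omega_k$ therefore has a primitive $\A_k$, the \emph{action functional}.
We write $\A=\A_1$ and normalize the others by
\begin{equation}\label{eq:homogeneous}
\A_k=k\A\quad\text{on }\Omega_1 .
\end{equation}
For $\gamma\in\Gamma$, the difference $\A(\gamma z)-\A(z)$ is independent of $z$.
Integrating along a path from $z$ to $\gamma z$ shows that these differences form the group $\Per_q(\alpha)$.
Consequently
\begin{equation}\label{eq:D}
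\mathcal{D}=\{\,\A(y)-\A(x)\mid x,y\in X\,\}
\end{equation}
is a finite union of cosets of $\Per_q(\alpha)$.

Choose a $g$-equivariant symplectic trivialization of $T\widetilde M$ along one element of $\Omega_1$.
Since $c_1$ vanishes on $\pi_2(M)$, it determines a homotopy class of trivializations along every element of every $\Omega_k$.
We obtain Conley--Zehnder indices $\mu_k(x)$ for non-degenerate $x\in X_k$, and mean indices $\Delta(x)$ for $x\in X$.
For $\gamma\in\Gamma$ we have $\Delta(\gamma x)-\Delta(x)\in2\Z$.

\subsection{The Floer--Novikov complex}

Let $p$ be an odd prime.
Let $k$ be such that $X_k=X$ and all these points are non-degenerate for $F^k$.
Choose a regular $kq$-periodic family $J_t$ of compatible almost complex structures on $M$, and lift it to $\widetilde M$.
The solutions $w\colon\R\to\Omega_k$ of
\[
\partial_sw+J_t(w)\bigl(\partial_tw-Y_t(w)\bigr)=0
\]
with limit $y$ at $-\infty$ and limit $x$ at $+\infty$ form a manifold of dimension $\mu_k(y)-\mu_k(x)$.
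Their energy is $k(\A(y)-\A(x))$.

Let $C_k$ be the space of formal $\F_p$-linear combinations of points of $X$ that have only finitely many terms below each action level.
Counting isolated solutions with signs defines the cohomological differential $d$ on $C_k$; see \cite{LO,Ba}.
The solutions project to the closed manifold $M$, which contains no non-constant holomorphic sphere.
By Gromov compactness, $dx$ has only finitely many terms below each action level.
Note that we do not divide by $\Gamma$: distinct lifts of an orbit are distinct generators.

\begin{definition}
An \emph{arrow} $x\to y$ of $C_k$ is a pair such that $y$ occurs in $dx$ with non-zero coefficient.
Its \emph{length} is $\A(y)-\A(x)$.
\end{definition}

The length is the energy divided by $k$.
Every arrow $x\to y$ of $C_k$ satisfies
\begin{equation}\label{eq:arrow}
\A(y)-\A(x)\in\mathcal{D}\cap(0,\infty)\qquad\text{and}\qquad\mu_k(y)-\mu_k(x)=1 .
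\end{equation}

\subsection{The equivariant pair-of-pants product}

Put $\K=\F_p((u))\oplus\F_p((u))\,\theta$, with $\deg u=2$ and $\deg\theta=1$.
Let $V$ be a complex with an action of $\Z/p$ generated by $\sigma$.
Its \emph{Tate complex} is $V\otimes\K$, with differential $\hat d$ built in the usual way from $d$, $1-\sigma$ and $1+\sigma+\dots+\sigma^{p-1}$.
We need two elementary facts.
The Tate complex of a bounded complex of free $\F_p[\Z/p]$-modules is acyclic.
On a trivial module, the last two operators vanish.

We let $\Z/p$ act on $C_k^{\otimes p}$ by cyclic permutations.
To $x_1\otimes\dots\otimes x_p$ we assign the action $\frac1p\sum_i\A(x_i)$.
Tensor products are completed with respect to the action and to $u$.

\begin{proposition}[Seidel \cite{Se}, Shelukhin--Zhao \cite{ShZ}]\label{proposition:pants}
Assume that $\Per_q(\alpha)$ is discrete, that $X_{pk}=X$ and that these points are non-degenerate for $F^{pk}$.
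Given regular data for $C_k$, there are regular data for $C_{pk}$, a differential $\hat d$ on $C_{pk}\otimes\K$ and a chain map
\[
P\colon C_k^{\otimes p}\otimes\K\to C_{pk}\otimes\K,
\]
both linear over $\F_p((u))$, with the following properties.
\begin{enumerate}
\item The coefficient of $u^0\theta^0$ in $\hat d(x\otimes1)$ is the differential of $x$ in $C_{pk}$.
\item Neither $\hat d$ nor $P$ decreases the action.
\item The action-preserving part of $P$ vanishes on $x_1\otimes\dots\otimes x_p\otimes\K$ unless all the $x_i$ coincide.
It sends $x^{\otimes p}\otimes\varepsilon$ to $x\otimes L_x(\varepsilon)$, where $L_x\colon\K\to\K$ is bijective.
\end{enumerate}
\end{proposition}

Here $\hat d$ is the $\Z/p$-equivariant Floer differential and $P$ is the equivariant pair-of-pants product.
They are constructed in \cite{Se} for $p=2$ and in \cite{ShZ} for all primes, for exact symplectomorphisms of Liouville domains.
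We apply the construction to $F^k$, which is an exact symplectomorphism of $\widetilde M$, with all auxiliary data lifted from $M$.

Exactness and convexity serve there to bound the energy by the action difference and to obtain compactness.
In our setting the energy identity is the same.
Compactness holds because the curves project to the closed manifold $M$, where no sphere bubbles off, and their limits lift again.

The perturbations needed for transversality can be taken arbitrarily small, while the action differences in question lie in a discrete set.
This gives (2).
It also shows that the action-preserving terms come only from curves close to a single fixed point.
The bijectivity of $L_x$ is the local computation at a non-degenerate fixed point in \cite{Se,ShZ}, which does not involve the ambient manifold.

\section{Lemmas from group theory, number theory and index theory}

\subsection{Roots}

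We say that $g$ has \emph{property} (U) if the following holds for all sufficiently large primes $p$ and all $j\geq1$:
if $h\in\pi$ represents the class of some $q$-periodic orbit and $h^{p^j}=g^{p^j}$, then $h=g$.

Let $E(g)$ be the union of the centralizers of the elements $g^k$, $k\geq1$.
It is a subgroup of $\pi$ containing $\Gamma$.

\begin{lemma}\label{lemma:roots}
If $g$ has finite order, or if $E(g)$ contains an $\mathrm{R}$-group of finite index, then $g$ has property {\rm(U)}.
\end{lemma}

\begin{proof}
Let $k=p^j$ and $h^k=g^k$.
By B\'ezout's identity, it suffices to find $m$ coprime to $p$ with $h^m=g^m$.

Suppose that $g$ has finite order.
Then so does $h$.
The $q$-periodic orbits have bounded length, so they represent finitely many conjugacy classes.
Thus the order of $h$ is bounded independently of $p$.
For large $p$ we take $m$ to be the product of the two orders.

In the second case, choose a normal $\mathrm{R}$-subgroup of finite index $m$ in $E(g)$.
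Since $h$ commutes with $g^k$, it lies in $E(g)$.
The elements $h^m$ and $g^m$ belong to the $\mathrm{R}$-subgroup and have the same $k$-th power, so they are equal.
Any prime $p>m$ will do.
\end{proof}

\subsection{Primes}

We denote by $\|\cdot\|$ the distance to the nearest integer.

\begin{lemma}\label{lemma:primes}
Let $\vartheta_1,\dots,\vartheta_r\in\R$, $N\in\mathbb{N}$ and $\epsilon>0$.
The primes $p$ satisfying
\[
\bigl\|(p^j-(-1)^j)\,\vartheta_i\bigr\|<\epsilon\qquad(1\leq i\leq r,\ 1\leq j\leq N)
\]
have positive lower density among all primes.
\end{lemma}

\begin{proof}
Write $\vartheta_i=a_i/Q+\sum_l b_{il}\beta_l$ with integers $Q\geq1$, $a_i$ and $b_{il}$, where $1,\beta_1,\dots,\beta_s$ are linearly independent over $\mathbb{Q}$.
If $p\equiv-1\bmod Q$, then $(p^j-(-1)^j)a_i/Q$ is an integer.
So it suffices to show that the points $(p^j\beta_l)_{j,l}$ are equidistributed in $(\R/\Z)^{Ns}$ as $p$ runs over the primes in this residue class.

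By a theorem of Vinogradov and Rhin \cite{Rh}, the average of $e^{2\pi if(p)}$ over the primes tends to zero whenever the real polynomial $f$ has an irrational non-constant coefficient.
The indicator function of the residue class is a linear combination of the functions $e^{2\pi iap/Q}$.
Weyl's criterion now gives the equidistribution.
\end{proof}

\subsection{Reversal of the indices}

We recall the iteration formula for the Conley--Zehnder index; see \cite[Section 3]{SZ} and \cite{Lo}.
Put $b(t)=1-2\{t\}$, where $\{t\}$ is the fractional part.
For $x\in X$ there are real numbers $\vartheta_i(x)$, with $e^{2\pi i\vartheta_i(x)}$ among the eigenvalues of $dF_x$, such that
\begin{equation}\label{eq:iteration}
\mu_k(x)=k\Delta(x)+\delta_k(x),\qquad \delta_k(x)=\sum_i b\bigl(k\vartheta_i(x)\bigr)
\end{equation}
for every odd $k$ for which $x$ is a non-degenerate fixed point of $F^k$.
The sum runs over the eigenvalues of one Krein type on the unit circle.
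It depends only on the $\Gamma$-orbit of $x$.

\begin{lemma}\label{lemma:reversal}
For every $N$ there is a set of odd primes $p$ of positive lower density with the following properties.
All points of $X$ are non-degenerate for $F^{p^j}$, $j\geq0$.
Moreover, there are no $x,y\in X$ and $j\in\{0,\dots,N-1\}$ such that
\[
\mu_{p^j}(y)-\mu_{p^j}(x)=\mu_{p^{j+1}}(y)-\mu_{p^{j+1}}(x)=1 .
\]
\end{lemma}

\begin{proof}
Since $X/\Gamma$ is finite, only finitely many eigenvalues occur.
The first property holds once $p$ exceeds the orders of those that are roots of unity.

The function $b$ is odd and continuous on $(\R/\Z)\setminus\{0\}$, and no $\vartheta_i(x)$ is an integer.
By Lemma \ref{lemma:primes}, a set of primes of positive lower density satisfies
\[
\bigl|\delta_{p^j}(x)-(-1)^j\delta_1(x)\bigr|<\tfrac14\qquad(x\in X,\ 0\leq j\leq N).
\]
In particular, $|\delta_{p^j}(x)+\delta_{p^{j+1}}(x)|<\frac12$ for $j<N$.

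Suppose that $x$, $y$ and $j$ satisfy the equalities in the statement.
Adding them and using \eqref{eq:iteration}, we obtain
\begin{equation}\label{eq:mean}
1<p^j(p+1)\bigl(\Delta(y)-\Delta(x)\bigr)<3 .
\end{equation}
The differences $\Delta(y)-\Delta(x)$ lie in finitely many cosets of $2\Z$.
Hence the positive ones are bounded below by some $\Delta_0>0$.
For $p>3/\Delta_0$ this contradicts \eqref{eq:mean}.
\end{proof}

\section{Lemmas on short arrows}

\subsection{Existence of a short arrow}

The following lemma replaces the comparison between different iterates.

\begin{lemma}\label{lemma:short}
Assume that $\tilde\psi(x)\neq x$ for some $x\in X$.
There is a constant $c_0$, independent of $k$, $p$ and $J_t$, such that $C_k$ has an arrow of length at most $c_0$ whenever it is defined.
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$, define $R_\tau\colon\Omega_k\to\Omega_k$ by $(R_\tau z)(t)=z(t+\tau)$.
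It takes the Floer data $(Y_t,J_t)$ to $(Y_{t+\tau},J_{t+\tau})$.
An action functional for the shifted data is
\[
\A_k^\tau(z)=\A_k(z)+\int_0^{kq}(G_{t+\tau}-G_t)\bigl(z(t)\bigr)\,dt .
\]
The functionals $\A_k^\tau\circ R_\tau$ and $\A_k$ have the same differential, so they differ by a constant.
Evaluating on $\Omega_1$ and using \eqref{eq:homogeneous}, we see that this constant is $k\kappa(\tau)$, where $\kappa$ is continuous and independent of $k$.
We set
\[
c_0=\max_\tau|\kappa(\tau)|+q\,(\max G-\min G).
\]

Consider the continuation equation whose data are $(Y_t,J_t)$ for $s\ll0$ and $(Y_{t+\tau},J_{t+\tau})$ for $s\gg0$, with a monotone linear interpolation between $G_t$ and $G_{t+\tau}$.
The one-form $\eta$ is not varied.
For $\tau=0$ we take $s$-independent data, and we choose the almost complex structures of the family generically otherwise.

Let $w$ be a solution with limit $y\in X$ at $-\infty$ and limit $R_\tau x$, $x\in X$, at $+\infty$.
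The energy identity gives
\[
0\leq E(w)\leq\A_k(y)-\A_k^\tau(R_\tau x)+kq\,(\max G-\min G).
\]
Hence
\begin{equation}\label{eq:shift}
\A(y)\geq\A(x)-c_0 .
\end{equation}
The same inequality bounds the energy in terms of $x$ and $\A(y)$, so the usual compactness holds after projection to $M$.

Counting solutions at fixed $\tau$ gives the identity for $\tau=0$ and a chain map $T$ for $\tau=1$.
Counting isolated pairs $(\tau,w)$ gives an operator $K$ with
\begin{equation}\label{eq:homotopy}
T-\mathrm{id}=dK+Kd .
\end{equation}
By \eqref{eq:shift}, $K$ lowers $\A$ by at most $c_0$.

For $\tau=1$ only the almost complex structure varies with $s$, because $G_{t+1}=G_t$.
The solutions of zero energy are then the stationary ones, and $R_1x=\tilde\psi(x)$.
Therefore
\[
Tx=\pm\tilde\psi(x)+\bigl(\text{terms of action greater than }\A(\tilde\psi(x))\bigr).
\]

Now take $x$ with $\tilde\psi(x)\neq x$.
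If $\A(\tilde\psi(x))\leq\A(x)$, put $x'=\tilde\psi(x)$.
Otherwise put $x'=x$.
In both cases $\A(x')\leq\A(x)$, and $x'$ occurs in $Tx-x$ with coefficient $\pm1$.
By \eqref{eq:homotopy}, there is $y\in X$ for which one of the following holds.

In the first case, $y$ occurs in $Kx$ and $y\to x'$ is an arrow.
Its length is $\A(x')-\A(y)\leq\A(x)-\A(y)\leq c_0$.

In the second case, $x\to y$ is an arrow and $x'$ occurs in $Ky$.
Its length is $\A(y)-\A(x)\leq\A(y)-\A(x')\leq c_0$.
\end{proof}

\subsection{Shortest arrows under iteration}

If $\Per_q(\alpha)$ is discrete, then $\mathcal{D}$ meets every bounded interval in a finite set.
So a complex $C_k$ with $d\neq0$ has a shortest arrow.

\begin{lemma}\label{lemma:iteration}
In the setting of Proposition \ref{proposition:pants}, let $\ell$ be the length of a shortest arrow of $C_k$.
Every arrow $x\to y$ of $C_{pk}$ has length at least $\ell$.
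If its length equals $\ell$, then $x\to y$ is also an arrow of $C_k$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $\varepsilon\in\K$.
We first construct a cochain $\xi$ in the Tate complex of $C_k^{\otimes p}$ such that
\begin{equation}\label{eq:xi}
\xi=x^{\otimes p}\otimes\varepsilon+\bigl(\text{terms of action greater than }\A(x)\bigr),\qquad
\hat d\xi=(dx)^{\otimes p}\otimes\varepsilon'
\end{equation}
for some $\varepsilon'\in\K$.
If $dx=0$, we take $\xi=x^{\otimes p}\otimes\varepsilon$.

Otherwise, let $B\subset C_k$ be the subcomplex spanned by $x$ and $dx$.
Write $B^{\otimes p}=B_0\oplus\dots\oplus B_p$, where $B_i$ is spanned by the tensors with exactly $i$ factors $dx$.
The modules $B_0$ and $B_p$ are trivial, and the others are free because $p$ is prime.
The cocycle $\hat d(x^{\otimes p}\otimes\varepsilon)$ lies in the Tate complex of $B_1\oplus\dots\oplus B_p$.
The quotient of this complex by $B_p\otimes\K$ is acyclic.
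We can therefore correct $x^{\otimes p}\otimes\varepsilon$ by an element of $(B_1\oplus\dots\oplus B_{p-1})\otimes\K$ so that its differential lies in $B_p\otimes\K$.
This proves \eqref{eq:xi}.

Applying $P$ and using Proposition \ref{proposition:pants}, we get
\begin{equation}\label{eq:relation}
\hat d\bigl(x\otimes L_x(\varepsilon)\bigr)+\hat d\zeta=P\bigl((dx)^{\otimes p}\otimes\varepsilon'\bigr),
\end{equation}
where all terms of $\zeta$ have action greater than $\A(x)$.
Every term on the right has action at least $\A(x)+\ell$.
By property (3) of that proposition, a generator $y$ can occur on the right with action exactly $\A(x)+\ell$ only if $x\to y$ is an arrow of $C_k$.

If $\hat d=0$ on $C_{pk}\otimes\K$, then $C_{pk}$ has no arrows and there is nothing to prove.
Otherwise, let $\hat\ell$ be the least value of $\A(y)-\A(x)$ over all $x,y\in X$ such that $y$ occurs in $\hat d(x\otimes\K)$.
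The minimum exists because these values lie in $\mathcal{D}\cap[0,\infty)$.
All terms of $\hat d\zeta$ have action greater than $\A(x)+\hat\ell$.
Hence $\hat d(x\otimes L_x(\varepsilon))$ and the right-hand side of \eqref{eq:relation} have the same part of action $\A(x)+\hat\ell$.

Since $L_x$ is surjective, this part is non-zero for some $x$ and $\varepsilon$.
Thus $\hat\ell\geq\ell$.
By property (1), every arrow of $C_{pk}$ has length at least $\hat\ell$, which proves the first assertion.

If an arrow $x\to y$ of $C_{pk}$ has length $\ell$, then $\hat\ell=\ell$.
Choose $\varepsilon$ with $L_x(\varepsilon)=1$.
Then $y$ occurs on the right of \eqref{eq:relation} with action $\A(x)+\ell$, so $x\to y$ is an arrow of $C_k$.
\end{proof}

\section{Proof of Theorems \ref{theorem:main1}, \ref{theorem:main2} and \ref{theorem:main3}}

All three theorems are special cases of the following statement.

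\begin{theorem}\label{theorem:refined}
Assume that $\mathcal{P}_q(\alpha)$ consists of non-degenerate orbits, that $\Per_q(\alpha)$ is discrete and that $g$ has property {\rm(U)}.
Assume also that $\tilde\psi(x)\neq x$ for some $x\in X$.
Put
\[
N=\#\bigl(\mathcal{D}\cap(0,c_0]\bigr),
\]
with $\mathcal{D}$ as in \eqref{eq:D} and $c_0$ as in Lemma \ref{lemma:short}.
Then, for a set of primes $p$ of positive lower density, there are $j\in\{1,\dots,N\}$ and an orbit in $\mathcal{P}_{qp^j}(\alpha^{p^j})$ that is not an iterate of a $q$-periodic orbit.
\end{theorem}

\begin{proof}
The number $N$ is finite because $\Per_q(\alpha)$ is discrete.
Let $p$ be a prime given by Lemma \ref{lemma:reversal} for this $N$, large enough for property (U).
Suppose that, for $j=1,\dots,N$, every orbit in $\mathcal{P}_{qp^j}(\alpha^{p^j})$ is an iterate of a $q$-periodic orbit.

We claim that $X_{p^j}=X$ for $j\leq N$.
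Let $z\in X_{p^j}$.
Its projection to $M$ is fixed by $\psi^q$, so $\tilde\psi^q(z)=hz$ for some $h\in\pi$.
Since $\tilde\psi$ commutes with $\pi$, we have $h^{p^j}z=\tilde\psi^{qp^j}(z)=g^{p^j}z$.
Hence $h^{p^j}=g^{p^j}$, and property (U) gives $h=g$.
Thus $z\in X$.

The complexes $C_1,C_p,\dots,C_{p^N}$ over $\F_p$ are therefore defined.
We choose their Floer data successively by Proposition \ref{proposition:pants}.
Let $\ell_j$ be the length of a shortest arrow of $C_{p^j}$.
By Lemma \ref{lemma:short} and \eqref{eq:arrow}, it exists and
\[
\ell_j\in\mathcal{D}\cap(0,c_0]\qquad(0\leq j\leq N).
\]

Lemma \ref{lemma:iteration} gives $\ell_{j+1}\geq\ell_j$.
If equality held, some pair $x\to y$ would be an arrow of both $C_{p^j}$ and $C_{p^{j+1}}$.
By \eqref{eq:arrow}, its index difference would equal $1$ in both complexes, contrary to Lemma \ref{lemma:reversal}.
Hence
\[
\ell_0<\ell_1<\dots<\ell_N
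\]
are $N+1$ distinct elements of a set with $N$ elements.
This contradiction proves the theorem.
\end{proof}

For $p\nmid q$, the minimal period of the orbit found in Theorem \ref{theorem:refined} divides $qp^N$ and is divisible by $p$.
Distinct primes therefore give distinct simple orbits.
If $g\neq1$, then $g^{p^j}\neq1$ for large $p$, so these simple orbits are non-contractible.
Moreover, if $g\neq1$, every $x\in X$ satisfies $\tilde\psi^q(x)=gx\neq x$, and hence $\tilde\psi(x)\neq x$.

\begin{proof}[Proof of Theorem \ref{theorem:main1}]
The element $g$ has infinite order in a hyperbolic group.
The group $E(g)$ fixes the two endpoints of $g$ in the boundary, so it is virtually cyclic \cite[Chapter 8]{GH}.
By Lemma \ref{lemma:roots}, $g$ has property (U).
The group $\Per_q(\alpha)$ is a homomorphic image of $\Gamma\subset E(g)$ in $\R$.
It is therefore cyclic, whatever the flux.
Theorem \ref{theorem:refined} applies.
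\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main2}]
The subgroup $E(g)$ of $\pi$ also contains an $\mathrm{R}$-group of finite index.
So $g$ has property (U) by Lemma \ref{lemma:roots}, and Theorem \ref{theorem:refined} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main3}]
Take $g=1$, which has property (U) by Lemma \ref{lemma:roots}.
A torus swept out by contractible loops has zero area, because $\omega$ is aspherical.
Thus $\Per_q(1)=q\langle\Flux,\pi\rangle$, which is discrete by hypothesis.
The point that is not fixed by $\psi$ lifts to some $x\in X$ with $\tilde\psi(x)\neq x$.
Theorem \ref{theorem:refined} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:main}]
Part (1) follows from Theorem \ref{theorem:main1}.
In part (2), every $\Per_q(\alpha)$ is discrete because $[\omega]$ and $\Flux$ are rational.
Theorem \ref{theorem:main2} shows that all periodic orbits are contractible, and Theorem \ref{theorem:main3} then shows that all periodic points are fixed.
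\end{proof}

\end{document}
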